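\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Symm}{\mathfrak S}
\newcommand{\gn}{\mathfrak{gl}_n}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spec}[1]{\langle#1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathsf E}
\newcommand{\MM}{\mathsf M}
\newcommand{\s}{\mathsf s}

\begin{document}

\title[Nonsymmetric elliptic interpolation functions]
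{Nonsymmetric elliptic interpolation functions and $\gn$ elliptic
hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct elliptic interpolation functions labelled by compositions.
They degenerate to the Knop--Sahi polynomials, and their orbit sums are the
$\mathrm{BC}_n$-symmetric interpolation functions of Rains and
Coskun--Gustafson. For series built from these functions we prove a Jackson
sum and a Bailey transformation, both for terminating series and for
nonterminating formal power series. The $\gn$ $q$-Kummer--Thomae--Whipple
formula of Lascoux, Rains and Warnaar is a termwise limit of the Bailey
transformation.
\end{abstract}

\maketitle
\tableofcontents

\part{Elliptic Interpolation Functions}\label{part1}

\section{Introduction}

For $0<\abs p,\abs q<1$ let
\[
\theta(z)=\prod_{k\ge0}(1-zp^k)(1-p^{k+1}/z),\qquad
(z)_k=\theta(z)\theta(zq)\cdots\theta(zq^{k-1}),
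\]
with several arguments denoting a product. In elliptic interpolation the
Newton polynomials $(x-1)\cdots(x-q^{k-1})$ give way to the functions
\begin{equation}\label{R1}
\cR_k(x;a,b)=\Bigl(\frac qb\Bigr)^k\,\frac{(q/b)_{2k}}{(q)_k}\,
\frac{(1/x,x/a)_k}{(qx/b,qa/bx)_k}.
\end{equation}
These have three basic properties.
\begin{enumerate}
\item They are invariant under $x\mapsto px$ and $x\mapsto a/x$, and their
zeros and poles lie in geometric progressions.
\item A first-order difference operator carries $\cR_k(x;a/q,b)$ to a
multiple of $\cR_k(x;a,b)$.
\item The matrices of their values at $x=1,q,q^2,\dots$ satisfy quadratic
relations, which amount to the elliptic Jackson sum and Bailey
transformation of Frenkel and Turaev \cite{FT97}.
\end{enumerate}

In $n$ variables the subject has developed in two directions. Rains
\cite{Rains06} and Coskun and Gustafson \cite{CG06}, extending work of
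Okounkov \cite{Okounkov98}, generalised all three properties to
$\mathrm{BC}_n$-symmetric elliptic functions labelled by partitions.
Knop \cite{Knop97} and Sahi \cite{Sahi96} found nonsymmetric analogues
$\MM_u(x)$ of the Newton polynomials, labelled by compositions $u\in\N^n$,
and Lascoux, Rains and Warnaar \cite{LRW09} used these to define $\gn$ basic
hypergeometric series. Their most general identity for such series is a
$q$-Kummer--Thomae--Whipple formula \cite[Theorem 10.1]{LRW09}, which for
$n=1$ is a transformation of a ${}_3\phi_2$ series.

The first theory is thus elliptic but symmetric, while the second is
nonsymmetric but stops well short of very-well-poised series. To our
knowledge later work has not closed this gap. The rational functions of
Lascoux and Warnaar \cite{LW11} and the interpolation kernel of Rains
\cite{Rains18} are symmetric. Disveld, Koornwinder and Stokman \cite{DKS21}
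constructed nonsymmetric $\mathrm{BC}_n$ interpolation Laurent polynomials
labelled by $\Z^n$, but left open the difference equations and extra
vanishing on which summation formulas depend.

In this paper we give a common generalisation of the two theories. We
construct nonsymmetric elliptic functions $\cR_u(x;a,b)$ for $u\in\N^n$, and
from their special values we form coefficients $\cE_{u/v}(a,b)$. Our main
result, Theorem~\ref{thmMain}, is that for $abb'de=bb'cfg=q$
\begin{multline}\label{main}
\sum_u\frac{(ad,ae,b'f,b'g)_u}{(b'd,b'e,cf,cg)_u}\,
\cE_{u/v}(b,c)\,\cR_u(x;a,b)\\
=\frac{(b'f,b'g)_v}{(bf,bg)_v}\,
\frac{\Gamma_x(bd,be,b'/a,q/b)}{\Gamma_x(b'd,b'e,b/a,q/b')}
\sum_u\frac{(ad,ae,bf,bg)_u}{(bd,be,cf,cg)_u}\,
\cE_{u/v}(b',c)\,\cR_u(x;a,b'),
\end{multline}
where $\Gamma_x$ is a product of elliptic gamma functions. For $n=1$ this is
the elliptic form of Bailey's ${}_{10}\phi_9$ transformation. It is an
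identity of meromorphic functions when $ad=q^{-m}$, and in general, like the
identities of \cite{LRW09}, an identity of formal power series.

Our route from vanishing conditions through a difference equation to the
Jackson sum is that of \cite{Rains06}. What has to be found is a space of
nonsymmetric theta functions that is of the right size for interpolation at
compositions and carries such a difference operator. We obtain it as the
space of invariants for an action of the hyperoctahedral group built from
the $R$-operator of Shibukawa and Ueno \cite{SU92}.

\medskip

Part~\ref{part1} contains this construction, and ends with summation and
transformation formulas for $\cE_{u/v}(a,b)$. In Part~\ref{part2} we prove
\eqref{main} and compute the limit that leads back to \cite{LRW09}. This
limit also produces rational interpolation functions of the kind announced
at the end of \cite[Section 6]{LRW09}.

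\section{Compositions and theta functions}

The letters $u,v,w$ denote elements of $\N^n$, and $\la,\mu$ partitions in
$\N^n$. We write $\abs u=u_1+\dots+u_n$, $u^+$ for the partition obtained by
sorting $u$, and $[0,m]^n$ for the set of $u$ with $\max u\le m$. If
$\la_1\le m$ then $m^n-\la=(m-\la_n,\dots,m-\la_1)$.
The spectral vector $\spec u$ and its rescaling $\bar u$ are given by
\[
\spec u=t^{n-1}\bar u,\qquad
\bar u_i=q^{u_i}t^{-\abs{\{k>i:\,u_k>u_i\}}-\abs{\{k<i:\,u_k\ge u_i\}}}.
\]
Thus $\bar\la_i=q^{\la_i}t^{1-i}$. If $u_i\ne u_{i+1}$, exchanging these
parts exchanges $\spec u_i$ and $\spec u_{i+1}$. If $u_i=u_{i+1}$ then
$\spec u_i=t\spec u_{i+1}$. The points $\bar u$ are Zariski dense in $\CC^n$.

A matrix $(A_{uv})$ is called \emph{triangular} if $A_{uv}=0$ unless $u=v$
or $v^+\subsetneq u^+$, and \emph{unitriangular} if moreover $A_{uu}=1$.

With products over the squares $(i,j)$ of $\la=u^+$, put
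\begin{gather*}
(z)_u=\prod\theta(zq^{j-1}t^{1-i}),\qquad
\tau_u=\prod(-q^{j-1}t^{1-i}),\\
C_u(z)=\prod\theta(zq^{\la_i+j-1}t^{2-\la'_j-i}).
\end{gather*}
From $\theta(pz)=\theta(1/z)=-\theta(z)/z$ we get
\begin{equation}\label{pshift}
(pz)_u=z^{-\abs u}\tau_u^{-1}(z)_u,\qquad
C_u(pz)=(qz)^{-\abs u}\tau_u^{-3}C_u(z),
\end{equation}
and telescoping along the rows gives
\begin{equation}\label{qshift}
\frac{(qz)_u}{(z)_u}=\prod_i\frac{\theta(z\bar u_i)}{\theta(zt^{1-i})},
\qquad
\frac{C_u(z)}{C_u(qz)}=
\prod_i\frac{\theta(zt^{1-n}\bar u_i)}{\theta(z\bar u_i^2)}
\prod_{i<j}\frac{\theta(zt\bar u_i\bar u_j)}{\theta(z\bar u_i\bar u_j)}.
\end{equation}

Consider the holomorphic functions on $\CC^*$ with $h(pz)=(a/pz^2)^mh(z)$,
and call $h$ even or odd if $h(a/z)=\pm h(z)$. As is well known, the even
functions form a space $U_m$ of dimension $m+1$, and for $m\ge1$ the odd
functions form a space of dimension $m-1$.

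Our functions depend on $p,q,t$ and on $n$ further parameters
$\eta=(\eta_1,\dots,\eta_n)$, all suppressed from the notation. Unless a
specialisation is indicated, parameters are generic, that is, they avoid a
countable union of proper analytic subsets.

\section{An action of the hyperoctahedral group}\label{secW}

Let $Y$ be the set of the $n!$ permutations of $\eta$. We consider functions
$F(x;y)$ on $(\CC^*)^n\times Y$ that are meromorphic in $x$, and regard
$F(x)$ as a vector in $\CC^Y$. Let $s_i^x$ exchange $x_i$ and $x_{i+1}$, and
let $s_i^y$ exchange $y_i$ and $y_{i+1}$. With
$\phi(z,r)=\theta(zr)/\theta(z,r)=-\phi(1/z,1/r)$ define
\begin{equation}\label{T}
T_i^y(z)=\frac{\phi(z,r)+\phi(t,1/r)\,s_i^y}{\phi(t,z)}
=\frac{\theta(t,rz)+t\,\theta(z,r/t)\,s_i^y}{\theta(r,tz)},
\qquad r=\frac{y_i}{y_{i+1}},
\end{equation}
where all coefficients stand to the left of $s_i^y$. Replacing $y$ by $x$
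defines $T_i^x(z)$. Up to a scalar and a transposition this is the
Shibukawa--Ueno operator, and by \cite{SU92} (see also \cite{FP94}) it
satisfies the Yang--Baxter equation
\begin{equation}\label{YB}
T_i(z)T_{i+1}(zz')T_i(z')=T_{i+1}(z')T_i(zz')T_{i+1}(z).
\end{equation}
As a matrix on $\CC^Y$, $T_i^y(z)$ is holomorphic in $z$ apart from the
denominator $\theta(tz)$, and $T_i^y(1)=1$.

Let $W$ be the group generated by the $s_i^x$ and by $x_1\mapsto a/x_1$.
For $1\le i<n$ put
\[
\s_i=T_i^y(x_i/x_{i+1})\,s_i^x,\qquad
(\s_0F)(x;y)=\frac{\theta(x_1y_1)}{\theta(ay_1/x_1)}\,
F(a/x_1,x_2,\dots,x_n;y),
\]
and let
\[
\Phi(x;y)=\prod_{i=1}^n\theta(t^{i-1}x_iy_i).
\]
We say that $F$ has \emph{degree $m$} if
$F/\bigl(\Phi\prod_i\theta(x_i,a/x_i)^m\bigr)$ is elliptic, that is,
invariant under each $x_i\mapsto px_i$.

\begin{proposition}\label{propW}
The operators $\s_0,\dots,\s_{n-1}$ define an action of $W$. This action
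fixes $\Phi$ and preserves degrees.
\end{proposition}

In the language of lattice models, $T_i^y$ is a block of Felder's dynamical
$R$-matrix \cite{Felder95}, and the factor in $\s_0$ is a diagonal
reflection matrix of the type found in \cite{BFKZ96}. For a general theory of
elliptic reflection operators see \cite{Rains20}.

\begin{proof}
Clearly $\Phi^{-1}\s_0\Phi$ is the substitution $x_1\mapsto a/x_1$. With
$z=x_1/x_2$ and $r=y_1/y_2$, the equation $\s_1\Phi=\Phi$ is the addition
formula
\[
\theta(r,tz,x_1y_1,tx_2y_2)=\theta(t,rz,x_2y_1,tx_1y_2)
+t\,\theta(z,r/t,x_2y_2,tx_1y_1).
\]
Its three terms are theta functions of order two with the same multipliers
in $x_1$ and in $x_2$, and it is verified by setting $z=1$ and $z=1/t$. The
equality of multipliers also shows that $\Phi^{-1}\s_1\Phi$ has elliptic
coefficients. After scaling $y$ by $t^{i-1}$ the same applies to $\s_i$.

In view of \eqref{YB}, the only Coxeter relations requiring proof are
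$\s_i^2=1$, where we may take $i=1$, and $(\s_0\s_1)^4=1$. So let $n=2$. For
$\psi=\theta(ty_2/y_1,tx_2/x_1)\,y_1/x_2$ we have
\[
\frac{s_1^x\psi}{\psi}=\frac{\phi(t,z)}{\phi(1/t,z)},\qquad
\frac{s_1^y\psi}{\psi}=\frac{\phi(1/t,1/r)}{\phi(t,1/r)},
\]
so that $\psi^{-1}\s_1\psi$ is $\s_1$ with $t$ replaced by $1/t$. Therefore
\begin{equation}\label{Psi}
\Psi=\psi\,\theta(tx_1x_2/a)\,\theta(x_1y_1,x_2y_2/t)
\end{equation}
is fixed by $\s_1$, and it is visibly fixed by $\s_0$. Since $\Psi/\Phi$
depends on $y$, the vectors $\Phi$ and $\Psi$ form a basis over the field of
meromorphic functions of $x$. Both $\s_1^2$ and $(\s_0\s_1)^4$ are linear
over this field and fix this basis.
\end{proof}

In particular $T_i(z)^{-1}=T_i(1/z)$. Invariance will always refer to the
above action. An invariant function is determined by a single component, and
we write
\[
\hat F(x)=F(x;\eta)/\Phi(x;\eta).
\]

\begin{lemma}\label{lemS}
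\textup{(i)} Every meromorphic function of $x$ equals $F(x;\eta)$ for a
unique $\Symm_n$-invariant $F$. If this component is holomorphic of degree
$m$, then so is $F$.

\textup{(ii)} Let $c$ be generic or $c=t^{1-n}$. For holomorphic
$\Symm_n$-invariant $F$, the vectors $F(c\spec\la)$ and
$\bigl(\hat F(c\spec u)\bigr)_{u^+=\la}$ are obtained from one another by
linear maps that do not depend on $F$.
\end{lemma}

\begin{proof}
With $z=x_i/x_{i+1}$ and $r=y_i/y_{i+1}$, the equation $\s_iF=F$ reads
\[
\phi(t,1/z)\,s_i^xF-\phi(t,1/r)\,s_i^yF=\phi(1/z,r)\,F.
\]
This is unchanged when $x$ and $y$ are interchanged. Hence it is equivalent
to invariance under $\s_i'=T_i^x(y_i/y_{i+1})s_i^y$, that is, to
\begin{equation}\label{dual}
s_i^yF=T_i^x(y_{i+1}/y_i)F.
\end{equation}
The $\s'_i$ also define an action of $\Symm_n$, which preserves degrees and
permutes the components simply transitively. Summing over this action a
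function supported at $y=\eta$ gives the unique $F$. The residues of the two
terms of $T_i^x$ at $x_i=x_{i+1}$ cancel, and by quasi-periodicity there is
then no pole at $x_i\in p^{\Z}x_{i+1}$. This proves (i).

Each $u$ is reached from $u^+$ by exchanging unequal neighbouring parts. At
each step $x_i/x_{i+1}$ contains a nonzero power of $q$, so that the matrix
$T_i^y$ in $\s_iF=F$ is finite. This gives one of the maps in (ii). For the
other, evaluate \eqref{dual} at $x=c\spec u$. The coefficients of $T_i^x$
are finite there, and the coefficient of $s_i^x$ vanishes if $u_i=u_{i+1}$.
Hence the values of $F(x;\eta)$ on $\{c\spec u:u^+=\la\}$ determine those of
every other component.
\end{proof}

\section{Invariant theta functions}

Let $\cA_m(a)$ be the space of holomorphic $W$-invariant functions of degree
$m$, and let $\hat\cA_m(a)$ be its isomorphic image under $F\mapsto\hat F$.
For $n=1$ we have $\hat\cA_m(a)=U_m$, whose elements are determined by their
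values at $c,cq,\dots,cq^m$. This extends to all $n$.

\begin{theorem}\label{thmDim}
Let $c$ be generic or $c=t^{1-n}$. Then
\[
F\mapsto\bigl(\hat F(c\spec u)\bigr)_{u\in[0,m]^n}
\]
is an isomorphism from $\cA_m(a)$ onto $\CC^{[0,m]^n}$.
\end{theorem}

\begin{proof}
We compare with $t=1$, where $\s_i=s_i^xs_i^y$ for $i\ge1$. The spaces of
theta functions with the multipliers occurring below have bases depending
holomorphically on $t$, found by solving the recurrence for their Laurent
coefficients. Suppose a subspace is cut out by linear equations that are
meromorphic in $t$ and regular at $t=1$. A minor that is nonzero at $t=1$ is
generically nonzero, so the generic dimension of the subspace is at most its
dimension at $t=1$.

For $t=1$ and $F\in\cA_m(a)$, the function $\hat F$ is invariant under each
$x_j\mapsto a/x_j$. Its only possible poles, $x_j\in p^{\Z}/\eta_j$, are not
stable under this map, so that $\hat F\in U_m^{\otimes n}$. Such a function
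is zero if it vanishes on $\{c,cq,\dots,cq^m\}^n$. The map of the theorem is
therefore injective at $t=1$, and hence generically.

It remains to show that $\dim\cA_m(a)\ge(m+1)^n$. By Lemma~\ref{lemS}(i) the
holomorphic $\Symm_n$-invariant $F$ of degree $m$ form a space of dimension
$(2m+1)^n$, in which $\cA_m(a)$ is the kernel of $1-\s_0$. For any such $F$,
the function $G=(1-\s_0)F$ has degree $m$, the product $\theta(ay_1/x_1)G$ is
holomorphic, and
\begin{equation}\label{cocycle}
\s_0G=-G,\qquad \s_iG=G\quad(i\ge2),\qquad
(1-\s_1\s_0\s_1)G=(1-\s_0)\s_1G.
\end{equation}
The last equation, absent for $n=1$, holds because $\s_0$ commutes with
$\s_1\s_0\s_1$. Let $Z$ be the space of all $G$ with these properties. It
suffices to prove that $\dim Z\le(2m+1)^n-(m+1)^n$, and we may do so at $t=1$.

Let $\Theta_j$ be the $(2m+1)$-dimensional space of theta functions of $x_j$
with the multiplier of $\theta(\eta_jx_j)\theta(x_j,a/x_j)^m$. Let $O_j$ be
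the $m$-dimensional space of functions $h$ with the same multiplier for which
$\theta(a\eta_j/x_j)h$ is holomorphic and odd. The map
\[
\partial_j:\Theta_j\to O_j,\qquad
(\partial_jh)(x_j)=h(x_j)-\frac{\theta(\eta_jx_j)}{\theta(a\eta_j/x_j)}\,
h(a/x_j),
\]
has kernel $\theta(\eta_jx_j)U_m$, and so is onto. By \eqref{cocycle}, an
element $G\in Z$ is determined by the $n$ functions
\[
G_j=G(x_j,\dots;\eta_j,\dots)\in
\Theta_1\otimes\dots\otimes O_j\otimes\dots\otimes\Theta_n,
\]
where the remaining $x_i$ and $\eta_i$ are listed in any common order, and
these satisfy $\partial_iG_j=\partial_jG_i$ for $i\neq j$. Thus
$(G_1,\dots,G_n)$ is a $1$-cocycle in the tensor product of the complexes
$\Theta_j\to O_j$. By the K\"unneth formula this product has cohomology only
in degree zero, of dimension $(m+1)^n$. Its space of $1$-cocycles therefore
has dimension $(2m+1)^n-(m+1)^n$.
\end{proof}

\section{Nonsymmetric elliptic interpolation functions}

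The role of the denominator of \eqref{R1} is taken by
\[
\Pi_m(x;a,b)=\prod_{i=1}^n(qx_i/b,qa/bx_i)_m,
\]
a symmetric element of $U_m^{\otimes n}$.

\begin{theorem}\label{thmR}
For $v\in\N^n$ there is a unique elliptic function $R_v(x)=R_v(x;a,b)$ such
that, for every $m\ge\max v$,
\begin{enumerate}
\item $\Pi_mR_v\in\hat\cA_m(a)$;
\item the matrix $\bigl(R_v(\bar u)\bigr)_{u,v\in\N^n}$ is unitriangular;
\item $\Pi_mR_v$ vanishes at $bq^{-m}\spec u$ if $u\in[0,m]^n$ and
$m^n-v^+\not\subseteq u^+$.
\end{enumerate}
Moreover, $\sum_{v^+=\la}R_v$ is symmetric and invariant under each
$x_i\mapsto a/x_i$.
\end{theorem}

Property (2) includes the extra vanishing $R_v(\bar u)=0$ for all $u$ with
$v^+\not\subseteq u^+$. The orbit sums satisfy the vanishing conditions that
define the symmetric interpolation functions of \cite{CG06,Rains06}, and so
agree with these up to normalisation and a rescaling of $x$ by $a^{1/2}$.
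The individual $R_v$ depend on $\eta$ when $n>1$. For example, by \eqref{Psi}
the span of $R_{(1,0)}$ and $R_{(0,1)}$ contains
\[
\frac{\theta(tx_2/x_1,tx_1x_2/a,\eta_2x_2/t)}
{x_2\,\theta(t\eta_2x_2)\,\Pi_1(x;a,b)}.
\]

The proof uses a matrix version of the difference operator of \cite{Rains06}.
Its shape resembles that of the type A spin Ruijsenaars operators
\cite{KL25,MZ23}. For $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$ let
\[
x^I=(a/x_{i_k},\dots,a/x_{i_1},x_{I^c}),
\]
where $x_{I^c}$ lists the other variables in their original order. We pass
from $x$ to $x^I$ in two stages. First move $x_{i_1},\dots,x_{i_k}$ to the
front. Then, for each of these in turn, reflect it and move it past those not
yet reflected. The resulting elements $\mathsf w_I$ represent the cosets
$W/\Symm_n$, and
\[
(\mathsf w_IF)(x)=J_I(x)K_I(x;a)F(x^I).
\]
Here $J_I(x)$, from the first stage, has one factor $T^y(x_j/x_i)$ for each
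$j<i$ with $i\in I$ and $j\notin I$. The matrix $K_I(x;a)$, from the second
stage, has one factor $T^y(a/x_ix_j)$ for each pair $i<j$ in $I$, and one
diagonal factor $\theta(x_iy_1)/\theta(ay_1/x_i)$ for each $i\in I$.

For $\gamma$ holomorphic on $\CC^*$ and $F$ invariant under $\Symm_n$ put
\[
D_\gamma F=\sum_I\mathsf w_I(\Delta_\gamma F),\qquad
\Delta_\gamma(x)=\prod_i\frac{\gamma(x_i)}{\theta(x_i^2/a)}
\prod_{i<j}\frac{\theta(tx_ix_j/a)}{\theta(x_ix_j/a)}.
\]

\begin{lemma}\label{lemD}
If $\gamma(z)=z^{-1}\theta(c_1z/a,c_2z/a,rz,r'z)$ with
$c_1c_2rr'=q^{-m}t^{1-n}$, then $D_\gamma$ maps $\cA_m(a/q)$ to $\cA_m(a)$.
\end{lemma}

\begin{proof}
Let $F\in\cA_m(a/q)$. The action of $\Symm_n$ does not involve $a$, so
$D_\gamma F$ is $W$-invariant. Under $x_i\mapsto px_i$ the function
$\Delta_\gamma$ is multiplied by $q^m$, so $D_\gamma F$ has degree $m$ with
respect to $a$. The denominators $\theta(tx_j/x_i)$ and $\theta(ta/x_ix_j)$
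of $J_IK_I$ cancel against the numerator of $\Delta_\gamma(x^I)$. Two kinds
of possible pole remain.

The first comes from $\theta(ay_1/x_i)$ with $i\in I$. The term labelled by
$I$ does not depend on the coset representative, so we may compute it by
reflecting each variable in $I$ once, with the reflection of $x_i$ as the
very last move. The offending denominator then multiplies
$F(a/x_i,\dots;y)$. But $F(x;y)$ is divisible by $\theta(x_1y_1)$, because
$F$ is holomorphic and fixed by the operator $\s_0$ with parameter $a/q$. So
this pole is absent.

The second kind consists of simple poles along the divisors on which one of
$x_i/x_j$, $x_ix_j/a$, $x_i^2/a$ lies in $p^{\Z}$. The matrices of the
$W$-action are regular at generic points of these divisors. By invariance
and quasi-periodicity we need only consider $x_1=x_2$ and
$x_1^2\in ap^{\Z}$. In the first case $\s_1$-invariance and $T_1^y(1)=1$ show
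that the residue equals its own negative. In the second case
$D_\gamma F/(\Phi\Pi_m)$ is elliptic in $x_1$ and invariant under
$x_1\mapsto a/x_1$, so that its order along the divisor is even.
\end{proof}

Let $1_I\in\N^n$ be the indicator vector of $I$.

\begin{lemma}\label{lemTri}
Let $c$ be generic or $c=t^{1-n}$. There is a unitriangular matrix $\kappa$,
independent of $\gamma$ and $m$, such that for $\gamma(a/c)=0$ and
$F\in\cA_m(a/q)$
\begin{equation}\label{tri}
\widehat{D_\gamma F}(c\spec u)=\sum_I\Delta_\gamma(x^I)
\sum_{v^+=u^+-1_I}\kappa_{uv}\,\hat F(c\spec v),\qquad x=c\spec{u^+}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\la=u^+$ and $\mu=\la-1_I$. The matrix $J_IK_I$ is finite at
$x=c\spec\la$. If $\mu$ is not a partition then $\Delta_\gamma(x^I)=0$.
Indeed, either $n\in I$ and $\la_n=0$, giving the factor $\gamma(a/c)$, or
$i\in I$, $i+1\notin I$ and $\la_i=\la_{i+1}$, giving the factor
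$\theta(tx_{i+1}/x_i)=\theta(1)$.

If $\mu$ is a partition, let $x'=c\spec\mu$. The point $(x')^I$ formed with
$a/q$ is the point $x^I$ formed with $a$. By the invariance of $F$, the term
labelled by $I$ is therefore
\begin{equation}\label{kappa}
\Delta_\gamma(x^I)\,J_I(x)K_I(x;a)K_I(x';a/q)^{-1}J_I(x')^{-1}F(x').
\end{equation}
The inverses are finite, because $\mu_j>\mu_i$ for the pairs occurring in
$J_I$ and because $a,\eta$ are generic. Now apply Lemma~\ref{lemS}(ii) at
$\la$ and at $\mu$. The term $I=\varnothing$ contributes
$\Delta_\gamma(x)\hat F(c\spec u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Fix $m$. In Lemma~\ref{lemD} take $c_1=t^{1-n}$, $c_2=bq^{-m}$ and
$rr'=1/b$, and write $D(r)$ for $D_\gamma$. Theorem~\ref{thmDim} gives two
systems of coordinates, corresponding to $c=c_1$ and $c=c_2$, and by
Lemma~\ref{lemTri} the operator $D(r)$ is triangular in both. Up to nonzero
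factors independent of $r$, its diagonal entries at $u^+=\la$ in the first
system, and at $u^+=m^n-\la$ in the second, are
\begin{equation}\label{chi}
\chi_\la(r)=\prod_i\theta(r\bar\la_i,\bar\la_i/br).
\end{equation}
For the second system this is because $c_2\spec{m^n-\la}$ has entries
$b/\bar\la_i$. If $b\notin p^{\Z}q^{\Z}t^{\Z}$, the zeros of $\chi_\la$
determine $\la$. The ratios $\chi_\la(r_1)/\chi_\la(r_2)$ are then distinct
for generic $r_1,r_2$.

It follows that $P=D(r_2)^{-1}D(r_1)$ is diagonalisable on $\cA_m(a/q)$, with
one eigenspace $V_\la$ for each $\la\subseteq m^n$. By triangularity, the
functions whose first coordinates vanish unless $u^+\supseteq\la$ form the
space $\bigoplus_{\mu\supseteq\la}V_\mu$. Those whose second coordinates
vanish unless $u^+\supseteq m^n-\la$ form $\bigoplus_{\mu\subseteq\la}V_\mu$.
So the two sets of conditions together characterise $V_\la$, and the first
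coordinates with $u^+=\la$ form a coordinate system on $V_\la$. Renaming
$a/q$ as $a$, we obtain a unique $R_v$ satisfying (1)--(3) for this $m$ and
for $u\in[0,m]^n$. Since $D(r)$ preserves both sets of conditions, we also
have, on identifying $F$ with $\hat F$,
\begin{equation}\label{DR}
D(r)\,(\Pi_mR_v)(x;a/q,b)\in\CC\cdot(\Pi_mR_v)(x;a,b).
\end{equation}

Next we compare $m$ with $m+1$. The function $\Pi_{m+1}/\Pi_m$ vanishes at
$bq^{-m-1}\spec u$ precisely when $\min u=0$. By Theorem~\ref{thmDim} and a
count of dimensions, $(\Pi_{m+1}/\Pi_m)\hat\cA_m(a)$ is the whole subspace of
$\hat\cA_{m+1}(a)$ vanishing at these points with $u\in[0,m+1]^n$. If
$\max v\le m$, condition (3) for $m+1$ puts $\Pi_{m+1}R_v$ in this subspace.
Since $bq^{-m}\spec u=bq^{-m-1}\spec{u+1^n}$, the function constructed for
$m+1$ satisfies the conditions for $m$. Hence $R_v$ is independent of $m$,
and (2) holds for all $u$.

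Finally, the products of $\Phi$ with symmetric elements of $U_m^{\otimes n}$
form a subspace of $\cA_m$ of dimension $\binom{m+n}n$. By
Theorem~\ref{thmDim} it consists of all $F$ for which $\hat F(\bar u)$
depends only on $u^+$. As $\Phi$ is invariant for every $a$, this subspace is
stable under $P$. It therefore contains an element of $V_\la$ whose first
coordinates with $u^+=\la$ are equal and nonzero, and this element is a
multiple of $\Pi_m\sum_{v^+=\la}R_v$.
\end{proof}

\section{The function \texorpdfstring{$\cE_{u/v}(a,b)$}{E}}

\begin{definition}
For $u,v\in\N^n$ let
\[
\omega_u(a,b)=\frac{a^{\abs u}\,(b/a)_u}{(q/b)_u\,C_u(1/a)},\qquad
\cR_v(x;a,b)=\frac{R_v(x;a,b)}{\omega_v(a,b)}
\]
and
\begin{equation}\label{Edef}
\cE_{u/v}(a,b)=\omega_u(a,b)\,\cR_v(\bar u;a,b).
\end{equation}
\end{definition}

The matrix $\cE(a,b)=(\cE_{u/v}(a,b))$ is unitriangular, and
$\cE_{u/0}=\omega_u$ because $R_0=1$. For $n=1$ we recover \eqref{R1}, and
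\[
\cE_{u/v}(a,b)=a^{u-v}\,\frac{(q)_u(b/a)_{u-v}}{(q)_v(q)_{u-v}}\,
\frac{(1/a)_{u+v}(q/b)_{2v}}{(1/a)_{2u}(q/b)_{u+v}}.
\]
The conditions of Theorem~\ref{thmR} are unaffected when $a$ or $b$ is
multiplied by $p$, so that $R_v$ is elliptic in $a$ and $b$. With
\eqref{pshift} this gives
\begin{equation}\label{Eper}
\begin{aligned}
\cE_{u/v}(a,pb)&=(pa/q)^{\abs u-\abs v}(\tau_v/\tau_u)^2\,\cE_{u/v}(a,b),\\
\cE_{u/v}(pa,b)&=(pb/q)^{\abs u-\abs v}(\tau_v/\tau_u)^2\,\cE_{u/v}(a,b).
\end{aligned}
\end{equation}

\begin{theorem}[Multiple Jackson sum]\label{thmJ}
For $u,w\in\N^n$ and $abcde=q$,
\begin{equation}\label{J}
\sum_v\frac{(ad,ae)_v}{(cd,ce)_v}\,\cE_{u/v}(a,b)\,\cE_{v/w}(b,c)
=\frac{(ad,ae)_w(bd,be)_u}{(bd,be)_w(cd,ce)_u}\,\cE_{u/w}(a,c).
\end{equation}
\end{theorem}

For $n=1$ this is the Frenkel--Turaev sum. By the last claim of
Theorem~\ref{thmR}, $\sum_{v^+=\mu}\cE_{u/v}$ depends only on $u^+$ and
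$\mu$, and summing \eqref{J} over an orbit of $w$ yields the Jackson sum for
partitions of \cite{CG06,Rains06}.

We first treat the case $b=a/q$. Write $G_s$ for the diagonal matrix with
entries $(sd,se)_u$.

\begin{lemma}\label{lemDE}
The entries of $\cE(a,b)$ are meromorphic in the parameters. For generic $a$
they are regular at every $b\notin p^{\Z}q^{\Z}t^{\Z}$, and $\cE(a,a)=1$.
Moreover, \eqref{J} holds for $b=a/q$.
\end{lemma}

\begin{proof}
Let $a^2bde=q^2$, and take $r=ad/q$ and $r'=ae/q$ in \eqref{DR}. Because
\[
\frac{\Pi_m(x;a/q,b)}{\Pi_m(x;a,b)}
=\prod_iq^{-m}\frac{\theta(bx_i/a)}{\theta(bq^{-m}x_i/a)},
\]
the operator $q^{mn}\Pi_m(x;a,b)^{-1}D(r)\,\Pi_m(x;a/q,b)$ acts on values at
the points $\bar u$ by \eqref{tri}, with $c=t^{1-n}$ and with $\gamma$
replaced by $\gamma_0h$. Here
\[
\gamma_0(z)=\theta(t^{1-n}z/a),\qquad h(z)=z^{-1}\theta(bz/a,adz/q,aez/q).
\]
Let $x=\overline{u^+}$. By \eqref{qshift}, up to a factor independent of $u$,
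\[
\Delta_{\gamma_0h}(x)=q^{-\abs u}\,\frac{C_u(1/a)}{C_u(q/a)}\,
\frac{(qb/a,ad,ae)_u}{(b/a,ad/q,ae/q)_u}.
\]
Furthermore
\[
\frac{h(a/z)}{h(z)}=-\frac az\,
\frac{\theta(z/b,bdz/q,bez/q)}{\theta(bz/a,adz/q,aez/q)},
\]
so that for $v^+=u^+-1_I$
\[
\prod_{i\in I}\frac{h(a/x_i)}{h(x_i)}=
\frac{(q/b,bd,be)_u\,(qb/a,ad,ae)_v}{(q/b,bd,be)_v\,(qb/a,ad,ae)_u}
\prod_{i\in I}\Bigl(-\frac a{x_i}\Bigr).
\]
Define a unitriangular matrix $N$, independent of $b,d,e$, by
\begin{equation}\label{N}
N_{uv}=\frac{C_v(q/a)}{C_u(q/a)}\,
\frac{\Delta_{\gamma_0}(x^I)}{\Delta_{\gamma_0}(x)}\,\kappa_{uv}
\prod_{i\in I}\Bigl(-\frac{a^2}{qx_i}\Bigr)\qquad\text{if } v^+=u^+-1_I,
\end{equation}
and $N_{uv}=0$ if there is no such $I$. The preceding formulas show that the
matrix of our operator is a constant times
$\omega(a,b)^{-1}L(d)\,\omega(a/q,b)$, where $\omega$ is read as a diagonal
matrix and
\[
L(d)=\frac{G_b}{G_{a/q}}\,N\,\frac{G_a}{G_b}.
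\]
The diagonal of $L(d)$ is $\Lambda(d)=G_a/G_{a/q}$, so \eqref{DR} becomes
\begin{equation}\label{DE}
L(d)\,\cE(a/q,b)=\cE(a,b)\,\Lambda(d).
\end{equation}

Put $Q=L(d_1)L(d_2)^{-1}$. Then
$Q\,\cE(a,b)=\cE(a,b)\Lambda(d_1)\Lambda(d_2)^{-1}$, that is,
\begin{equation}\label{rec}
(Q_{ww}-Q_{uu})\,\cE_{u/w}(a,b)=
\sum_{w^+\subseteq v^+\subsetneq u^+}Q_{uv}\,\cE_{v/w}(a,b).
\end{equation}
By \eqref{qshift}, $Q_{uu}$ is a constant times
$\chi_{u^+}(ad_1/q)/\chi_{u^+}(ad_2/q)$. Hence, for
$b\notin p^{\Z}q^{\Z}t^{\Z}$ and generic $d_1,d_2$, the recursion \eqref{rec}
determines $\cE(a,b)$. This proves meromorphy and regularity.

For $b=a$ we have $L(d)=\Lambda(d)N$, so that $Q$ is diagonal and
$\cE(a,a)=1$. For $b=a/q$ we have $L(d)=N\Lambda(d)$, so that
$\cE(a,a/q)=N$. Equation \eqref{DE}, with $b$ renamed $c$, is now the case
$b=a/q$ of \eqref{J}.
\end{proof}

Note that \eqref{kappa}, \eqref{N} and \eqref{rec} compute each $\cE_{u/v}$
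as a finite expression in theta functions.

\begin{proof}[Proof of Theorem~\ref{thmJ}]
Denote by $S(a,b,c)$ the statement that, whenever $abcde=q$,
\[
\cE(a,b)\,\frac{G_a}{G_c}\,\cE(b,c)=
\frac{G_b}{G_c}\,\cE(a,c)\,\frac{G_a}{G_b}.
\]
We claim that $S(a,a',b)$, $S(a',b,c)$ and $S(a,a',c)$ together imply
$S(a,b,c)$. Let $G^1,G^2,G^3$ be $G$ with $e$ replaced by $ce/a'$, $ae/a'$
and $be/a'$ respectively. These values satisfy the three balancing
conditions, and
\[
\frac{G^1_{a'}G_a}{G^1_aG_c}=\frac{G^2_{a'}}{G^2_c},\qquad
\frac{G^1_aG^2_b}{G^1_bG^2_c}=\frac{G^3_a}{G^3_c}.
\]
Applying the three hypotheses in turn gives
\begin{align*}
\cE(a,b)\frac{G_a}{G_c}\cE(b,c)
&=\frac{G^1_b}{G^1_{a'}}\,\cE(a,a')\,\frac{G^1_a}{G^1_b}\,\cE(a',b)\,
\frac{G^2_{a'}}{G^2_c}\,\cE(b,c)\\
&=\frac{G^1_b}{G^1_{a'}}\,\cE(a,a')\,\frac{G^3_a}{G^3_c}\,\cE(a',c)\,
\frac{G^2_{a'}}{G^2_b}\\
&=\frac{G^1_bG^3_{a'}}{G^1_{a'}G^3_c}\,\cE(a,c)\,
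\frac{G^3_aG^2_{a'}}{G^3_{a'}G^2_b}
=\frac{G_b}{G_c}\,\cE(a,c)\,\frac{G_a}{G_b},
\end{align*}
as claimed. Taking $a'=a/q$, Lemma~\ref{lemDE} and induction prove \eqref{J}
for $b=aq^{-k}$ and all $k\ge1$.

Now fix $a,c,d$ and regard \eqref{J} as an identity in $b$, with $e=q/abcd$.
By \eqref{pshift} and \eqref{Eper}, the shift $b\mapsto pb$ multiplies every
term on either side by $(pa/q)^{\abs u}(q/pc)^{\abs w}(\tau_w/\tau_u)^2$.
The difference of the two sides is thus a quasi-periodic meromorphic function
with infinitely many zeros modulo $p^{\Z}$, and so it vanishes.
\end{proof}

Setting $c=a$ in \eqref{J} gives the inversion
\begin{equation}\label{inv}
\cE(a,b)\,\cE(b,a)=1.
\end{equation}

\begin{theorem}[Multiple Bailey transformation]\label{thmB}
For $u,w\in\N^n$ and $abb'de=bb'cfg=q$,
\begin{multline}\label{B}
\sum_v\frac{(ad,ae,b'f,b'g)_v}{(b'd,b'e,cf,cg)_v}\,
\cE_{u/v}(a,b)\,\cE_{v/w}(b,c)\\
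=\frac{(bd,be)_u(b'f,b'g)_w}{(b'd,b'e)_u(bf,bg)_w}
\sum_v\frac{(ad,ae,bf,bg)_v}{(bd,be,cf,cg)_v}\,
\cE_{u/v}(a,b')\,\cE_{v/w}(b',c).
\end{multline}
\end{theorem}

\begin{proof}
Multiply the matrix identity $S(a,b,b')$, with parameters $d,e$, on the right
by $S(b',b,c)$, with parameters $f,g$. On the left-hand side the adjacent
factors $\cE(b,b')\cE(b',b)$ cancel by \eqref{inv}.
\end{proof}

\part{\texorpdfstring{$\gn$}{gl(n)} Elliptic Hypergeometric Series}
\label{part2}

\section{Introduction}

By a $\gn$ elliptic hypergeometric series we mean a series
\begin{equation}\label{series}
\sum_u\frac{(a_1,\dots,a_k)_u}{(q/ba_1,\dots,q/ba_k)_u}\,
\cE_{u/v}(b,c)\,\cR_u(x;a,b).
\end{equation}
For $n=1$ and $v=0$ this is the very-well-poised series
\[
\sum_{u\ge0}\frac{\theta(q^{2u}/b)}{\theta(1/b)}\,
\frac{(1/b,c/b,1/x,x/a,a_1,\dots,a_k)_u}
{(q,q/c,qx/b,qa/bx,q/ba_1,\dots,q/ba_k)_u}\,q^u.
\]
If $a_1=q^{-m}$, the sum \eqref{series} is restricted to $[0,m]^n$. Otherwise
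we treat it as a formal power series, using a device from \cite{Rains18}: the
nome and the parameters are scaled by powers of a single variable $\eps$.
We make no claim about convergence. Already for $n=1$ and $p=0$, the analytic
nonterminating form of Bailey's transformation has four terms rather than two
\cite[Equation (III.39)]{GR04}.

A quantity is said to have \emph{order $k$} if it is a nonzero constant times
$\eps^k$. The constants in the parameters are taken generic, and $q,t$ always
have order $0$. Let $\cO$ be the ring of rational functions of $x$ that are
regular at every $\bar u$. By Zariski density, an element of $\cO[[\eps]]$ is
determined by its values at these points.

\begin{proposition}\label{propExp}
Let $1/a$, $1/b$, the $\eta_i$ and $p$ have integer orders $\alpha$, $\beta$,
$\nu$ and $\pi$, where $0\le\nu<\beta\le\alpha<\pi$. Then
$a^{\abs v-\abs u}\cE_{u/v}(a,b)$ is holomorphic at $\eps=0$, and
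$a^{\abs v}\cR_v(x;a,b)\in\cO[[\eps]]$.
\end{proposition}

\begin{proof}
If $z$ has order $k$ with $0\le k<\pi$, then $\theta(z)$ is holomorphic at
$\eps=0$, with value $1-z$ for $k=0$ and value $1$ for $k>0$. Negative orders
are handled by $\theta(z)=-z\theta(1/z)$. It follows that in \eqref{N} the
coefficient of $\kappa_{uv}$, multiplied by $a^{-\abs I}$, is holomorphic at
$\eps=0$. Its value there is $q^{-\abs I}A_I(x)$, where
\begin{equation}\label{AI}
A_I(x)=t^{\binom{\abs I}2}\prod_{i\in I}(x_i-t^{1-n})
\prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}

Next consider $\kappa_{uv}$, as given by \eqref{kappa}. The maps of
Lemma~\ref{lemS}(ii) and the matrices $J_I(x)$ and $J_I(x')^{-1}$ are
holomorphic at $\eps=0$. By \eqref{T}, if $z$ has order $-\alpha$ then
$T^y(z)$ and its inverse are holomorphic at $\eps=0$, with values independent
of the constant in $z$. The diagonal factors of $K_I(x;a)$ and $K_I(x';a/q)$
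are
\[
-\frac{x_i}{ay_1}\,\frac{\theta(x_iy_1)}{\theta(x_i/ay_1)}
\qquad\text{and}\qquad
-\frac{x_i}{ay_1}\,\frac{\theta(x_iy_1/q)}{\theta(x_i/ay_1)}.
\]
After division by the scalar $\eps^{\alpha-\nu}$ both are holomorphic and
invertible at $\eps=0$, and their values agree if $\nu>0$. Hence
$\kappa_{uv}$ is holomorphic at $\eps=0$, and
\begin{equation}\label{Klim}
K_I(x;a)K_I(x';a/q)^{-1}\big|_{\eps=0}=1\qquad\text{if }\nu>0.
\end{equation}

So $a^{\abs v-\abs u}N_{uv}$ is holomorphic at $\eps=0$. In $L(d)$ let $ad$
have order $0$. Then $ae$, $bd$ and $be$ have orders $\beta$, $\alpha-\beta$
and $\alpha$, and $a^{\abs v-\abs u}Q_{uv}$ is holomorphic as well. At
$\eps=0$ the entry $Q_{uu}$ is a constant times
$\prod_i(q-ad_1\bar u_i)/(q-ad_2\bar u_i)$, and these values are distinct for
distinct $u^+$. The first claim now follows from \eqref{rec}.

For the second claim take $m\ge\max v$ and put
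\begin{equation}\label{H}
H(x)=a^{\abs v}\cR_v(x;a,b)\cdot\Phi(x;\eta)\prod_i(qx_i/b,bq^{-m}x_i/a)_m.
\end{equation}
The factor after the dot is a unit of $\cO[[\eps]]$, and it is a monomial
multiple of $\Phi\Pi_m$. Thus $H$ lies in a space of holomorphic theta
functions of dimension $(2m+1)^n$. Solving the recurrence for Laurent
coefficients gives a basis of this space whose elements have disjoint
monomial supports in $x$. The exponent of $\eps$ grows quadratically with the
exponent of $x$, so these elements belong to $\CC[x^{\pm1}]((\eps))$. They are
linearly independent over $\CC((\eps))$, and by Zariski density they remain
so as functions on the points $\bar u$. The values $H(\bar u)$ are holomorphic
at $\eps=0$ by \eqref{Edef} and the first claim. Cramer's rule therefore
gives $H\in\CC[x^{\pm1}]((\eps))$. The coefficient of any negative power of
$\eps$ vanishes at every $\bar u$, and so is zero.
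\end{proof}

\section{A \texorpdfstring{$\gn$}{gl(n)} Bailey transformation}

In one variable, $(s)_k$ is extended from $x=q^k$ to arbitrary $x$ by
$\Gamma(sx)/\Gamma(s)$, where
\[
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad
\Gamma(qz)=\theta(z)\Gamma(z).
\]
Accordingly we set
\[
\Gamma_x(s)=\prod_{i=1}^n\frac{\Gamma(sx_i)}{\Gamma(st^{1-i})},
\qquad\text{so that}\qquad\Gamma_{\bar u}(s)=(s)_u.
\]

\begin{theorem}[$\gn$ Bailey transformation]\label{thmMain}
Let $v\in\N^n$ and $abb'de=bb'cfg=q$. Then \eqref{main} holds in each of the
following senses.
\begin{enumerate}
\item If $ad=q^{-m}$ with $m\in\N$, it is an identity of meromorphic
functions.
\item If $a,b,b',c,d,e,f,g,p$ have orders $-2,-1,-1,-1,2,2,1,2,3$ and the
$\eta_i$ have order $0$, it is an identity in $\cO[[\eps]]$.
\end{enumerate}
\end{theorem}

In (2) the constants in the parameters are subject only to the two balancing
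conditions, and neither series terminates. The companion summation, which
corresponds to $b'=c$, is as follows.

\begin{theorem}[$\gn$ Jackson sum]\label{thmJx}
For $v\in\N^n$ and $abcde=q$, and in the same two senses,
\begin{multline*}
\sum_u\frac{(ad,ae)_u}{(cd,ce)_u}\,\cE_{u/v}(b,c)\,\cR_u(x;a,b)\\
=\frac{(ad,ae)_v}{(bd,be)_v}\,
\frac{\Gamma_x(bd,be,c/a,q/b)}{\Gamma_x(cd,ce,b/a,q/c)}\,\cR_v(x;a,c).
\end{multline*}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thmMain} and \ref{thmJx}]
Divide \eqref{B} by $\omega_u(a,b)$ and use
\[
\frac{\omega_u(a,b')}{\omega_u(a,b)}=\frac{(b'/a,q/b)_u}{(b/a,q/b')_u}.
\]
After renaming the indices, this shows that \eqref{main} holds at $x=\bar w$
for every $w\in\N^n$. At these points both sums are finite.

In case (1) we have $bd=bq^{-m}/a$ and $be=q^{m+1}/b'$, and likewise with $b$
and $b'$ interchanged. The ratio of gamma functions is then a constant times
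$\Pi_m(x;a,b')/\Pi_m(x;a,b)$. After multiplication by $\Pi_m(x;a,b)$ both
sides of \eqref{main} lie in $\hat\cA_m(a)$, and so they agree by
Theorem~\ref{thmDim}.

In case (2) apply Proposition~\ref{propExp} with
$(\alpha,\beta,\nu,\pi)=(2,1,0,3)$ to $\cR_u$, and with $(1,1,0,3)$ to
$\cE_{u/v}$. All shifted factorials have arguments of order $0$ or $1$, so the
term labelled by $u$ lies in $\eps^{\abs u+\abs v}\cO[[\eps]]$. The arguments
of $\Gamma_x$ have order $1$, which makes the gamma factors units of
$\cO[[\eps]]$. Both sides are thus elements of $\cO[[\eps]]$, and they agree
at every $\bar w$.

Theorem~\ref{thmJx} follows from \eqref{J} in the same way, with $c$ in
place of $b'$.
\end{proof}

\section{The basic hypergeometric limit}

It remains to relate our series to those of \cite{LRW09}. Let $\MM_u(x)$ and
$\EE_{u/v}(a,b)$ be the normalised interpolation Macdonald polynomials and
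connection coefficients of that paper, and write $[z]_u$ for $(z)_u$ at
$p=0$. We need the following facts. A polynomial of degree at most $k$ is
determined by its values at the $\spec u$ with $\abs u\le k$
\cite{Knop97,Sahi96}. By \cite[Sections 4 and 6]{LRW09}, $\MM_v$ has degree
$\abs v$, the matrix $\EE(a,b)$ is unitriangular, its $(u,v)$ entry is a
homogeneous polynomial of degree $\abs u-\abs v$ in $a$ and $b$, and
\begin{gather}
\MM_v(\spec u)=\tau_v\,t^{(n-1)\abs v}\qbin uv,\qquad\text{where}\quad
\qbin uv=\EE_{u/v}(1,0),\label{Mval}\\
\sum_v\EE_{u/v}(1,a)\,\EE_{v/w}(a,b)=\EE_{u/w}(1,b),\label{CV}\\
\sum_v\frac{[a]_v}{[c]_v}\,\EE_{u/v}(a,b)\,\EE_{v/w}(b,c)
=\frac{[a]_w[b]_u}{[b]_w[c]_u}\,\EE_{u/w}(a,c).\label{PS}
\end{gather}
These facts serve only to identify the limit, and were not used above.

\begin{theorem}\label{thmLim}
In Proposition~\ref{propExp} let $\nu>0$, and let $b_0$ be the value of $b/a$
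at $\eps=0$. Then
\[
a^{\abs v-\abs u}\cE_{u/v}(a,b)\big|_{\eps=0}=\EE_{u/v}(1,b_0).
\]
If moreover $\alpha>\beta$, then
\[
a^{\abs v}\cR_v(x;a,b)\big|_{\eps=0}
=\tau_v^{-1}t^{(1-n)\abs v}\,\MM_v(t^{n-1}x).
\]
\end{theorem}

We postpone the proof until after two corollaries.

\begin{corollary}
The $\gn$ $q$-Kummer--Thomae--Whipple formula and the $\gn$ $q$-Gauss sum
\cite[Theorems 10.1 and 9.1]{LRW09} are termwise limits of
Theorems~\ref{thmMain} and \ref{thmJx}.
\end{corollary}

\begin{proof}
In \eqref{main} replace $(x,a,b,b',c,d,e,f,g,\eta,p)$ by
\[
(t^{1-n}x,\ a\eps^{-3},\ b\eps^{-2},\ b'\eps^{-2},\ c\eps^{-2},\
t^{n-1}\eps^2,\ e\eps^5,\ f\eps^2,\ g\eps^4,\ \eta\eps,\ p\eps^4),
\]
with $e$ and $g$ fixed by the balancing conditions. Divide by
$\eps^{2\abs v}$ and set $\eps=0$ in each term. Using Theorem~\ref{thmLim}
and $(z/\eps)_u\sim(z/\eps)^{\abs u}\tau_u$ we obtain
\begin{multline*}
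\sum_u\frac{[b'f]_u}{[cf,b't^{n-1}]_u}\,\EE_{u/v}(b,c)\,\MM_u(x)\\
=\frac{[b'f]_v}{[bf]_v}
\prod_{i=1}^n\frac{(bt^{n-i},b'x_i;q)_\infty}{(b't^{n-i},bx_i;q)_\infty}
\sum_u\frac{[bf]_u}{[cf,bt^{n-1}]_u}\,\EE_{u/v}(b',c)\,\MM_u(x),
\end{multline*}
where $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$. This is
\cite[Theorem 10.1]{LRW09} in full generality, with $(a,b,c,d,e)$ there equal
to $(b,b'f,c/b,cf,b')$. The same substitution in Theorem~\ref{thmJx} gives
the case $b'=c$, which is the $q$-Gauss sum.
\end{proof}

\begin{corollary}[Rational interpolation functions]
For $v\in[0,m]^n$ and generic $b$ there is a unique rational function
$\mathsf R_v(x;b)$ such that $\mathsf R_v(x;b)\prod_{i=1}^n\prod_{k=1}^m
(1-bx_iq^{-k})$ is a Laurent polynomial and
\[
\EE_{u/v}(1,b)=[b]_u\,\mathsf R_v(\bar u;b)\qquad\text{for all }u\in\N^n.
\]
\end{corollary}

\begin{proof}
Take the constant term of $a^{\abs v}\cR_v$ for $\alpha=\beta$ and $\nu>0$,
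and use \eqref{Edef}, \eqref{H} and Theorem~\ref{thmLim}. Uniqueness follows
from Zariski density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLim}]
Let $N^0_{uv}$ be the value of $a^{\abs v-\abs u}N_{uv}$ at $\eps=0$. We first
show that $N^0=\EE(1,1/q)$, by an eigenfunction argument of the kind used in
\cite{Knop97}.

Consider the $\Symm_n$-action of Section~\ref{secW} at $p=0$. It depends only
on the ratios of the $\eta_i$, and $T^y_i(z)$ is now regular and invertible at
$z=0$ and $z=\infty$. For invariant $F$ with polynomial components put
\[
(\Xi F)(x)=\frac1{x_1\cdots x_n}\sum_IA_I(x)J_I(x)F(x_I/q,x_{I^c}),
\]
with $A_I$ as in \eqref{AI}. We claim that $\Xi F$ is a polynomial of degree
at most that of $F$.

The term with $I=\{1,\dots,k\}$ is invariant under
$\Symm_k\times\Symm_{n-k}$, and the terms with $\abs I=k$ are its images under
coset representatives. Hence $\Xi F$ is invariant. As in Lemma~\ref{lemD}, the
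poles of $J_I$ cancel against $A_I$, and invariance excludes poles at
$x_i=x_j$. Of the poles at $x_i=0$ we need only treat $x_1=0$. Let
$1\notin I$, $\abs I=k$ and $I'=I\cup\{1\}$. At $x_1=0$ we have
$A_{I'}=-A_I$ and $J_I=J_{I'}T_1^y(0)\cdots T_k^y(0)$, while the invariance of
$F$ gives
\[
T_1^y(0)\cdots T_k^y(0)\,F(x_I/q,0,\dots)=F(0,x_I/q,\dots).
\]
So the residues of the terms $I$ and $I'$ cancel, and $\Xi F$ is a
polynomial. The bound on the degree holds because $J_I$ is homogeneous of
degree zero and $A_I/x_1\cdots x_n$ stays bounded when $x$ is scaled to
infinity.

Since $\nu>0$, the function $\Phi$ equals $1$ at $\eps=0$. The proof of
Lemma~\ref{lemTri}, together with \eqref{AI} and \eqref{Klim}, therefore gives
\begin{equation}\label{Xi}
(\Xi F)(\bar u;\eta)=t^{\binom n2}\sum_vq^{-\abs v}N^0_{uv}\,F(\bar v;\eta).
\end{equation}
Let $F$ be the invariant function with $F(x;\eta)=\MM_w(t^{n-1}x)$. By
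\eqref{dual} all its components are polynomials of degree at most $\abs w$.
By \eqref{Mval} and \eqref{Xi}, the polynomial
$(\Xi F)(x;\eta)-t^{\binom n2}q^{-\abs w}F(x;\eta)$ vanishes at each $\bar u$
with $\abs u\le\abs w$, and hence is zero. Thus for all $u$ and $w$
\[
\sum_vN^0_{uv}\,q^{\abs w-\abs v}\qbin vw=\qbin uw.
\]
This determines $N^0$, and by \eqref{CV} with $(a,b)=(1/q,0)$ the matrix
$\EE(1,1/q)$ satisfies the same equation. So $N^0=\EE(1,1/q)$.

Now put $s=ad$, of order $0$. The value of $a^{\abs v-\abs u}L(d)_{uv}$ at
$\eps=0$ is
\[
L^0_{uv}=\frac{[sb_0]_u\,[s]_v}{[s/q]_u\,[sb_0]_v}\,\EE_{u/v}(1,1/q).
\]
By homogeneity, \eqref{PS} with $(a,b,c)=(s,s/q,sb_0)$ states that
$L^0\,\EE(1,b_0)=\EE(1,b_0)\Lambda^0$, where $\Lambda^0$ is the diagonal of
$L^0$. Hence $\EE(1,b_0)$ solves the recursion \eqref{rec} at $\eps=0$. As we
saw in the proof of Proposition~\ref{propExp}, the diagonal entries of $Q$ at
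$\eps=0$ are distinct for distinct $u^+$, so this recursion has a unique
unitriangular solution. This proves the first claim.

If $\alpha>\beta$, then $b_0=0$ and $a^{-\abs u}\omega_u(a,b)$ equals $1$ at
$\eps=0$. By \eqref{Edef} the constant term of $a^{\abs v}\cR_v$ takes the
value $\qbin uv$ at each $\bar u$, and the second claim follows from
\eqref{Mval}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFKZ96}
M.~T. Batchelor, V. Fridkin, A. Kuniba and Y.~K. Zhou,
\emph{Solutions of the reflection equation for face and vertex models
associated with $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$ and
$A_n^{(2)}$}, Phys. Lett. B \textbf{376} (1996), 266--274.

\bibitem{CG06}
H. Coskun and R.~A. Gustafson,
\emph{Well-poised Macdonald functions $W_\lambda$ and Jackson coefficients
$\omega_\lambda$ on $BC_n$}, Contemp. Math. \textbf{417} (2006), 127--155.

\bibitem{DKS21}
N. Disveld, T.~H. Koornwinder and J.~V. Stokman,
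\emph{A nonsymmetric version of Okounkov's $BC$-type interpolation Macdonald
polynomials}, Transform. Groups \textbf{26} (2021); arXiv:1808.01221.

\bibitem{Felder95}
G. Felder, \emph{Elliptic quantum groups}, in XIth International Congress of
Mathematical Physics (Paris, 1994), International Press, 1995, 211--218.

\bibitem{FP94}
G. Felder and V. Pasquier,
\emph{A simple construction of elliptic $R$-matrices},
Lett. Math. Phys. \textbf{32} (1994), 167--171.

\bibitem{FT97}
I.~B. Frenkel and V.~G. Turaev,
\emph{Elliptic solutions of the Yang--Baxter equation and modular
hypergeometric functions}, in The Arnold--Gelfand Mathematical Seminars,
Birkh\"auser, 1997, 171--204.

\bibitem{GR04}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, second edition,
Cambridge University Press, 2004.

\bibitem{KL25}
R. Klabbers and J. Lamers,
\emph{Modular families of elliptic long-range spin chains from freezing},
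arXiv:2507.13104.

\bibitem{Knop97}
F. Knop, \emph{Symmetric and non-symmetric quantum Capelli polynomials},
Comment. Math. Helv. \textbf{72} (1997), 84--100.

\bibitem{LRW09}
A. Lascoux, E.~M. Rains and S.~O. Warnaar,
\emph{Nonsymmetric interpolation Macdonald polynomials and $\gn$ basic
hypergeometric series}, Transform. Groups \textbf{14} (2009), 613--647.
Numbering as in arXiv:0807.1351.

\bibitem{LW11}
A. Lascoux and S.~O. Warnaar,
\emph{Branching rules for symmetric Macdonald polynomials and
$\mathfrak{sl}_n$ basic hypergeometric series}, arXiv:0903.3996.

\bibitem{MZ23}
M. Matushko and A. Zotov,
\emph{Anisotropic spin generalization of elliptic Macdonald--Ruijsenaars
operators and $R$-matrix identities},
Ann. Henri Poincar\'e \textbf{24} (2023).

\bibitem{Okounkov98}
A. Okounkov, \emph{$BC$-type interpolation Macdonald polynomials and binomial
formula for Koornwinder polynomials},
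Transform. Groups \textbf{3} (1998), 181--207.

\bibitem{Rains06}
E.~M. Rains, \emph{$BC_n$-symmetric abelian functions},
Duke Math. J. \textbf{135} (2006), 99--180.

\bibitem{Rains18}
E.~M. Rains, \emph{Multivariate quadratic transformations and the
interpolation kernel}, SIGMA \textbf{14} (2018), 019.

\bibitem{Rains20}
E.~M. Rains, \emph{Elliptic double affine Hecke algebras},
SIGMA \textbf{16} (2020), 111.

\bibitem{Sahi96}
S. Sahi, \emph{Interpolation, integrality, and a generalization of
Macdonald's polynomials}, Internat. Math. Res. Notices (1996), 457--471.

\bibitem{SU92}
Y. Shibukawa and K. Ueno, \emph{Completely $\mathbb Z$ symmetric $R$ matrix},
Lett. Math. Phys. \textbf{25} (1992), 239--248.

\end{thebibliography}

\end{document}
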